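# Exact Rates from Metadynamics with Bias on the Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infrequent metadynamics obtains rates by rescaling time, provided that the transition states stay free of bias and are crossed quickly. Here we remove both conditions for overdamped Langevin dynamics. For any smooth bias, the rescaled rate is the first term of a convergent series for the true rate. The other terms are averages over the transition paths of the same run, and require neither a committor nor unbiased trajectories. For two states they can be resummed into increasing lower bounds, the first of which is already exact when the bias acts along the ideal reaction coordinate. The series extends to any number of states, and to long runs with a bounded history-dependent bias whose updates die out. We treat three models analytically. In the last, an imperfect collective variable and a fully flattened barrier still give any fixed accuracy from a number of transitions polynomial in the barrier height.

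---

Many processes studied by molecular dynamics are too slow to be observed directly, because the system waits in one metastable state for far longer than can be simulated. A bias potential acting on a few collective variables (CVs), such as that of metadynamics [1], shortens the wait but changes the kinetics. Building on hyperdynamics and conformational flooding [2], Tiwary and Parrinello [3] recovered the kinetics by running a clock faster than the simulation by the exponential of the bias. Their argument needs an unbiased transition state (TS). They therefore deposited hills rarely, stopped well before convergence, and noted that broad, mesa-like barriers might lie beyond the method.

Later work has either protected the TS more carefully [4] or reduced the error by fitting the distribution of escape times [5,6]. The most recent fits include a parameter for the quality of the CVs and perform well on benchmarks. They rest on an ansatz, however, and can still fail when the barrier is overfilled [7]. Girsanov reweighting of trajectories [8] is exact for any bias, but its variance can be prohibitive.

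Here we show that the bias may cover the barrier, and that the resulting error in the clock can be computed from the biased run itself. More precisely, we give a convergent expression for the frequency of every state-to-state transition, together with error bounds at finite order. Proofs are in the supplemental information (SI). All results are analytical.

We measure energy in units of $k_BT$ and set the diffusion coefficient to one. In a periodic box of any dimension the dynamics is

$$dX_t=-\nabla(U+V)\,dt+\sqrt2\,dB_t ,\tag{1}$$

with generator $\mathcal L=\Delta-\nabla(U+V)\cdot\nabla$ and equilibrium density $\pi\propto e^{-U-V}$. The potential $U$ and the bias $V$ are smooth, and for now $V$ is static. We shift it so that $V\ge0$ and put $r=e^{-V}$, $r_*=\min r$ and $g=1-r$.

The states are pairwise disjoint closed cores $A_1,\dots,A_M$ with smooth boundaries, and $\Theta$ is the rest of the box. An $i\to j$ transition path $(X_t)_{0\le t\le T}$ leaves $A_i$ and stays in $\Theta$ until it enters $A_j$ [9]. Let $\nu_{ij}$ be the number of such paths per unit simulation time, $\mathbb E_{ij}$ the average over them, and $\nu^0_{ij}$ the number per unit time without bias.

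The $\nu^0_{ij}$ are our target. A visit to state $i$ is followed by state $j$ with probability $\nu^0_{ij}/\sum_k\nu^0_{ik}$. Its mean duration is the population of the state divided by $\sum_k\nu^0_{ik}$. Up to the Boltzmann weight of $\Theta$, that population is the weight of $A_i$, which static reweighting supplies. In this language the prescription of Ref. [3] is

$$\nu^0_{ij}\approx\nu_{ij}/\alpha,\qquad \alpha=\langle e^{V}\rangle_\pi .\tag{2}$$

To correct Eq. (2), we attach to each transition path the weight

$$W_z=h_z(X_0)\,h_z(X_T)\,e^{-\int_0^T(\mathcal Lh_z/h_z)\,dt}=\sum_{k\ge0}w_kz^k,\qquad h_z=(1-zg)^{-1/2}.\tag{3}$$

At $z=1$ this is the Girsanov weight that removes the bias. We shall use only its Taylor coefficients at $z=0$. Define

$$G[f]=\tfrac12f(X_0)+\tfrac12f(X_T)-\tfrac12\int_0^T\mathcal Lf\,dt .$$

Expanding $\ln W_z=\sum_{k\ge1}S_kz^k$ gives $w_0=1$ and

$$kw_k=\sum_{l=1}^k lS_lw_{k-l},\qquad S_k=\frac{G[g^k]}k-\frac{k-1}4\int_0^Tg^{k-2}|\nabla g|^2dt,\tag{4}$$

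where the last term is absent for $k=1$. Every $w_k$ has finite variance. By Itô's formula, $G[f]=f(X_0)+2^{-1/2}\int_0^T\nabla f\cdot dB$, so the bias, its force and the thermostat noise suffice to evaluate it.

The interpolation in Eq. (3) is linear in $e^{-V}$ rather than in $V$, and this gives the coefficients a special structure. We prove that there are a self-adjoint operator $R$, with $r_*\le R\le1$, and vectors $e_i$, with $\sum_ie_i=0$, such that for $i\ne j$

$$\nu_{ij}\mathbb E_{ij}[w_k]=-\langle e_i,(1-R)^ke_j\rangle,\qquad \alpha\nu^0_{ij}=-\langle e_i,R^{-1}e_j\rangle .\tag{5}$$

Summing the geometric series gives our main result,

$$\boxed{\;\nu^0_{ij}=\frac{\nu_{ij}}{\alpha}\sum_{k=0}^\infty\mathbb E_{ij}[w_k]\;}\tag{6}$$

The term $k=0$ is Eq. (2). Nothing has been assumed about the CVs, the location of the bias, the shape of the barrier or the separation of time scales.

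For two states we drop the indices and write $\nu^0=\Gamma\nu/\alpha$. By Eq. (5), the averages $m_k=\mathbb E[w_k]$ are the moments of a probability measure on $[0,1-r_*]$, and $\Gamma=\sum_km_k$. The series may converge slowly, so we resum it by Gauss quadrature:

$$\Gamma_n=\max_{a\in\mathbb R^n}\Big\{2\sum_{k<n}a_km_k-\sum_{k,l<n}a_ka_l\,(m_{k+l}-m_{k+l+1})\Big\}.\tag{7}$$

Then

$$1\le\Gamma_1\le\Gamma_2\le\dots\le\Gamma,\qquad 1-\frac{\Gamma_n}{\Gamma}\le4\left(\frac{1-\sqrt{r_*}}{1+\sqrt{r_*}}\right)^{2n}.\tag{8}$$

Each order is thus a lower bound on the true rate that is at least as good as Eq. (2). The first is

$$\nu^0\ \ge\ \frac{\nu}{\alpha\;\mathbb E\,G[e^{-V}]}.\tag{9}$$

The geometric rate in Eq. (8) is slow for a strong bias, but two further estimates do not depend on its strength. Let $q$ be the committor of the biased dynamics. If $|V-f(q)|\le\eta$ in $\Theta$ for some continuous function $f$, then

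$$\Gamma_1\le\Gamma\le\Gamma_1\cosh^2\eta .\tag{10}$$

Equation (9) is therefore exact for a bias along the committor, however much of it lies on the TS, and its error is of second order in the misalignment $\eta$. The committor is used only to state this guarantee. The second estimate, Eq. (S4) of the SI, controls all orders and is used in our last example.

To make practical use of these formulas, one extracts the transition paths from the run and accumulates the integrals in Eq. (4). For fixed $a$, the bracket in Eq. (7) is a plain path average whose expectation is at most $\Gamma$. Choosing $a$ on one set of runs and evaluating it on an independent set preserves this property.

The bias need not be frozen. Let $V_t\ge0$ depend on the history in any way, subject to

$$\|V_t\|_{C^2}\le\Lambda,\qquad \sup_{0\le u\le1}\|V_{t+u}-V_t\|_{C^2}\to0\ \text{ in probability},\tag{11}$$

with $\Lambda$ a constant. For well-tempered metadynamics at any fixed deposition stride, with the minimum of the bias subtracted, the second condition is the decay of the hill heights. The first is a hypothesis, which can be enforced by halting deposition. Convergence of $V_t$ is not required.

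For a polynomial $p(\lambda)=\sum_kp_k(1-\lambda)^k$, let $Y_p=\sum_kp_kw_k$, evaluated from Eq. (4) with the bias current at the end of the path. Define

$$\hat\nu_{ij}(t)=\frac{\sum_{i\to j\text{ paths completed by }t}Y_p}{\int_0^te^{V_u(X_u)}du}.$$

The denominator is the clock of Ref. [3], and the only change is that each transition counts $Y_p$ instead of one. If $\kappa_-\le\lambda p(\lambda)\le\kappa_+$ on $[e^{-\Lambda},1]$, then for every $c\in\mathbb R^M$

$$\kappa_-\mathcal C(c)-o(1)\le\sum_{i<j}\hat\nu_{ij}(t)(c_i-c_j)^2\le\kappa_+\mathcal C(c)+o(1)\tag{12}$$

in probability as $t\to\infty$, where $\mathcal C(c)=\sum_{i<j}\nu^0_{ij}(c_i-c_j)^2$. Any fixed $a$ in Eq. (7) corresponds to a polynomial with $\kappa_+=1$, so the lower bounds survive. Truncating Eq. (6) at order $n$ gives $\lambda p=1-(1-\lambda)^{n+1}$. By polarization, every $\hat\nu_{ij}$ then tends to $\nu^0_{ij}$ as $t\to\infty$ and then $n\to\infty$.

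We now turn to three examples of increasing difficulty. The first is a ring with arbitrary $U$ and $V$, whose cores are intervals. Here $R$ has one eigenvalue for each arc between cores, equal to $\int e^U/\int e^{U+V}$ over that arc. With two cores there are two competing pathways, and $\Gamma_2=\Gamma$. With three or more cores, Eq. (9) is an equality for each neighboring pair, whereas Eq. (2) multiplies each flux by the eigenvalue of its arc. The correction thus restores the branching probabilities exactly, for mesa-like barriers as for sharp ones.

The second example is the barrier $U=-x^2/2$ on $\Theta=(-\ell,\ell)$, of height $H=\ell^2/2$, fully flattened by $V=x^2/2$. Equation (2) underestimates the rate by a factor of order $\sqrt H$, even though $V$ vanishes at the top. Equation (9) is exact, and $G[e^{-V}]$ has relative variance $O(H^2)$. On the same paths the Girsanov weight satisfies

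$$\frac{\mathbb E\,W_1^2}{(\mathbb E\,W_1)^2}\ge\exp\!\big[(2-\sqrt2)H-O(\sqrt H)\big].\tag{13}$$

Its first cumulant gives only $\Gamma\ge\exp(H/3-2H^2/15)$. The expansion therefore replaces an exponential variance by a polynomial one with no loss of accuracy.

As a third example we add any number of periodic transverse coordinates $y$ and make the CV imperfect. On $|x|<\ell$ let

$$s=x-\zeta(y),\qquad U=\Phi(y)-s^2/2,\qquad V=s^2/2,$$

with arbitrary smooth $\Phi$ and $\zeta$. Away from the cores $V$ is minus the free energy along $s$, so this is the converged limit of metadynamics. Unless $\zeta$ is constant, $\Gamma_1<\Gamma$. Nevertheless,

$$1-\frac{\Gamma_n}{\Gamma}\le\frac{C\,e^{C\sqrt{\ln n}}}{n^2}\qquad\text{whenever }\ell\ge2+2\sqrt{\ln n},\tag{14}$$

where $C$ depends on $\Phi$ and $\zeta$ but not on the barrier height. For any accuracy $\varepsilon$ there is thus a fixed order $n=\varepsilon^{-1/2-o(1)}$ that suffices for all high barriers. Moreover, $C_nH^{2n}/\varepsilon^2$ independent transition paths determine $\Gamma$ to relative error $\varepsilon$ with probability $0.9$. For cores of bounded width each transition takes simulation time $O(H)$, whereas the unbiased waiting time is exponential in $H$.

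Several ingredients of this construction have been used before. The operator representation is that of Bergman, Milton, Golden and Papanicolaou for the conductivity of composites [10]. The resummation and the polynomials in its analysis are standard in Gauss quadrature and conjugate gradient theory [11]. Equation (9) is Thomson's principle with the biased current as trial flow. Rate estimates from the dissipation or the action cumulants of reactive paths were developed by Limmer and co-workers [12].

What we add is the identification of the spectral moments with the measurable averages of Eq. (4), and the resulting guarantees for biased runs. To our knowledge, earlier rigorous results on the rescaled clock concern a static bias that vanishes near the exit, in the low-temperature limit [13]. Our lower bounds also complement the upper bounds obtained from trial committors [14], so that the two together bracket the rate.

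The results have limits. They concern continuous-time overdamped dynamics, and the proof does not cover inertia. Equation (12) is a long-time statement, which does not describe short escapes under a rapidly growing bias. The biased run must still cross any barrier that the CVs fail to lower. A plateau in $\Gamma_n$ does not prove convergence, since a channel rarely used under the bias may carry much of the true flux. Finally, the variance bound grows quickly with $n$, polynomial cost is proved only for the models above, and performance on molecular systems remains to be tested.

## Supplemental information

Below, $C$ denotes a constant that may change from line to line, and integrals without limits are over $\Theta$.

**S1. Weights of transition paths.** Let $q_i$ solve $\mathcal Lq_i=0$ in $\Theta$, with $q_i=1$ on $\partial A_i$ and $q_i=0$ on the other boundaries. Let $\lambda_\Theta>0$ be the lowest Dirichlet eigenvalue of $-\mathcal L$ in $\Theta$. Take smooth $h>0$ and $Q$ with $\min Q>-\lambda_\Theta$. Let $\psi_i$ solve $(\mathcal L-Q)\psi_i=0$ with $\psi_i=hq_i$ on $\partial\Theta$. We claim that for $i\ne j$

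$$\nu_{ij}\mathbb E_{ij}\big[h(X_0)h(X_T)e^{-\int_0^TQ\,dt}\big]=-\int\pi\,(\nabla\psi_i\cdot\nabla\psi_j+Q\psi_i\psi_j).\tag{S1}$$

Replace $Q$ by $Q+\gamma$, with $\gamma\ge0$, and call the two sides $I(\gamma)$ and $I'(\gamma)$, the prime being only a label. Inserting a factor $T$ in the left side turns it into a stationary average over the path that covers a given instant. Conditional on the position at that instant, the past and future are independent copies of the dynamics, by reversibility. The Feynman–Kac formula shows that this average is $\int\pi\psi_i^\gamma\psi_j^\gamma$. Since $T>0$, Tonelli's theorem gives

$$I(0)=\int_0^\infty d\gamma\int\pi\psi_i^\gamma\psi_j^\gamma .$$

On the right side, $dI'/d\gamma=-\int\pi\psi_i^\gamma\psi_j^\gamma$, because $\partial_\gamma\psi_i^\gamma$ and $\partial_\gamma\psi_j^\gamma$ vanish on $\partial\Theta$. Choose a smooth $\chi$ equal to $h$ on $\partial A_i$ and vanishing near the other cores. Green's identity gives $I'(\gamma)=\int\pi\psi_j^\gamma(\mathcal L-Q-\gamma)\chi$. The support of $\chi$ is at positive distance from $A_j$, so $\psi_j^\gamma$ decays there faster than any power of $\gamma$. Hence $I'(\infty)=0$, and Eq. (S1) follows.

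With $h=1$ and $Q=0$ we recover $\nu_{ij}=-\int\pi\nabla q_i\cdot\nabla q_j$ [9]. A small negative constant $Q$ shows that $T$ has an exponential moment.

Now take $Q=\mathcal Lh/h$, assuming $\min Q>-\lambda_\Theta$. Then $\psi_i=hq_i^h$, where the $q_i^h$ are the committors for the density $\pi h^2$. We have

$$\nabla(hq_i^h)\cdot\nabla(hq_j^h)=h^2\nabla q_i^h\cdot\nabla q_j^h+\nabla h\cdot\nabla(hq_i^hq_j^h),$$

and $q_i^hq_j^h=0$ on $\partial\Theta$. Integrating the last term by parts cancels the term in $Q$, so

$$\nu_{ij}\mathbb E_{ij}\big[h(X_0)h(X_T)e^{-\int_0^T(\mathcal Lh/h)dt}\big]=-\int\pi h^2\,\nabla q_i^h\cdot\nabla q_j^h .\tag{S2}$$

For $h=h_z$,

$$\frac{\mathcal Lh_z}{h_z}=\frac{z\,\mathcal Lg}{2(1-zg)}+\frac{3z^2|\nabla g|^2}{4(1-zg)^2},$$

so Eq. (S2) applies for small real $z$. Put $J=\int_0^T(|\mathcal Lr|+|\nabla r|^2)dt\le CT$. For complex $|z|\le\frac12$ we obtain $|\ln W_z|\le2|z|(1+J)$. Thus $\mathbb E_{ij}W_z$ is analytic near zero and can be expanded term by term. Cauchy's estimate on $|z|=1/(2+2J)$ gives

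$$|w_k|\le3\,(2+2J)^k,\tag{S3}$$

so all moments of $w_k$ are finite. Equation (4) follows from $\mathcal Lh/h=\mathcal L\ln h+|\nabla\ln h|^2$.

**S2. Proof of Eqs. (5) and (6).** Give vector fields on $\Theta$ the inner product $\langle u,v\rangle=\int\pi\,u\cdot v$. The gradients of functions in $H^1_0(\Theta)$ form a closed subspace $\mathcal G$. Its complement $\mathcal G^\perp$ consists of the fields with $\nabla\cdot(\pi u)=0$. Let $P$ be the orthogonal projection onto $\mathcal G^\perp$, and set $R=PrP$ on $\mathcal G^\perp$ and $e_i=\nabla q_i\in\mathcal G^\perp$. Then $r_*\le R\le1$ and $\sum_ie_i=0$.

For $0\le z\le1$, let $q_i^z$ be the committors for the density $\pi h_z^2=\pi/(1-zg)$. The field $u_j=\nabla q_j^z/(1-zg)$ lies in $\mathcal G^\perp$, while $\nabla q_j^z-e_j\in\mathcal G$. Hence $P(1-zg)u_j=e_j$, and

$$\int\pi h_z^2\,\nabla q_i^z\cdot\nabla q_j^z=\langle e_i,u_j\rangle=\big\langle e_i,[1-z(1-R)]^{-1}e_j\big\rangle .$$

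Comparing Taylor coefficients with Eq. (S2) gives the first identity in Eq. (5). At $z=1$, the density $\pi h_1^2$ is $\alpha$ times the unbiased Boltzmann density, so the left side is $-\alpha\nu^0_{ij}$. This gives the second identity. Since $\|1-R\|\le1-r_*<1$, Eq. (6) follows.

**S3. The bounds.** For two states let $e=\nabla q/\sqrt\nu$, a unit vector. Then $m_k=\langle e,(1-R)^ke\rangle$ and $\Gamma=\langle e,R^{-1}e\rangle$. Equation (7) maximizes $2\langle u,e\rangle-\langle u,Ru\rangle$ over $u=f(R)e$, with $f$ a polynomial of degree below $n$. These spaces increase with $n$, and completing the square gives

$$\Gamma-\Gamma_n=\min_f\big\langle e,R^{-1}(1-Rf(R))^2e\big\rangle .$$

Taking for $1-\lambda f(\lambda)$ the Chebyshev polynomial of $[r_*,1]$, normalized to one at zero, proves the error bound in Eq. (8). Also $1/\Gamma_1=\langle e,re\rangle=1-m_1=\mathbb E\,G[r]\le1$, which completes Eq. (8) and gives Eq. (9).

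Let $\mathcal J$ be the subspace of $\mathcal G^\perp$ orthogonal to $e$. It consists of the divergence-free currents with no net flux. By the Cauchy–Schwarz inequality,

$$1/\Gamma=\min_{v\in\mathcal J}\mathcal E(v),\qquad\mathcal E(v)=\langle e+v,\,r(e+v)\rangle .$$

To prove Eq. (10), let $f$ be as stated there, and put $\varphi=e^{-f}$, $\bar\varphi=\int_0^1\varphi$ and $\xi=r/\varphi(q)$. The field $(\varphi(q)-\bar\varphi)\nabla q$ belongs to $\mathcal G$. Thus $\langle e+v,\varphi(q)e\rangle=\bar\varphi$ for every $v\in\mathcal J$.

Write $[\,\cdot\,]$ for the average with probability density $\pi\varphi(q)|e|^2/\bar\varphi$. Then $1/\Gamma_1=\bar\varphi[\xi]$, and Cauchy–Schwarz gives $\bar\varphi^2\le\mathcal E(v)\,\bar\varphi[\xi^{-1}]$. Hence $\Gamma/\Gamma_1\le[\xi][\xi^{-1}]\le\cosh^2\eta$, where the last step uses $\xi+\xi^{-1}\le2\cosh\eta$.

The estimate at general order is that, for every $v\in\mathcal J$,

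$$\frac1{\Gamma_n}-\frac1\Gamma\le2\Big(\mathcal E(v)-\frac1\Gamma\Big)+\frac{2\|v\|^2}{(2n-1)^2}.\tag{S4}$$

Let $R'$ be the compression of $R$ to $\mathcal J$, and let $b=Re-\langle e,Re\rangle e$. The minimizer of $\mathcal E$ is $v_*=-R'^{-1}b$, and $\mathcal E(v)-1/\Gamma=\langle v-v_*,R'(v-v_*)\rangle$. Define

$$\rho(\sin^2\theta)=\frac{\sin(2n-1)\theta}{(2n-1)\sin\theta}.$$

This polynomial has degree $n-1$, satisfies $\rho(0)=1$, and obeys $\lambda\rho(\lambda)^2\le\min\{\lambda,(2n-1)^{-2}\}$ on $[0,1]$.

The vector $v_n=(1-\rho(R'))v_*$ is a polynomial of degree at most $n-2$ in $R'$ applied to $b$. Since $R'v=Rv-\langle e,Rv\rangle e$, the vector $e+v_n$ is a polynomial of degree below $n$ in $R$ applied to $e$. Its coefficients are bounded by a constant $C_n$ depending only on $n$.

Using $u=(e+v_n)/\mathcal E(v_n)$ in Eq. (7) gives $1/\Gamma_n\le\mathcal E(v_n)$. With $D=R'\rho(R')^2$,

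$$\mathcal E(v_n)-1/\Gamma=\langle v_*,Dv_*\rangle\le2\langle v_*-v,D(v_*-v)\rangle+2\langle v,Dv\rangle .$$

The inequalities $D\le R'$ and $D\le(2n-1)^{-2}$ now prove Eq. (S4). Since $\mathcal E(v_n)\ge1/\Gamma$, the estimate also holds if Eq. (7) is restricted to $|a_k|\le C_n\Gamma$.

**S4. History-dependent bias.** For a static bias let $F_{ij}(V)=\nu_{ij}\mathbb E_{ij}Y_p$. With $e_c=\sum_ic_ie_i$, Eq. (5) gives

$$\sum_{i<j}F_{ij}(V)(c_i-c_j)^2=\langle e_c,p(R)e_c\rangle\in\big[\kappa_-\alpha(V)\mathcal C(c),\ \kappa_+\alpha(V)\mathcal C(c)\big].\tag{S5}$$

Under Eq. (11) the drift is uniformly bounded. Three standard consequences hold uniformly over the admissible biases and starting points.

- A core is hit during each unit of time with conditional probability bounded below. The sojourn in $\Theta$ covering any given instant therefore has an exponential tail.
- Each transition covers a fixed distance, so the number of transitions in a unit of time has bounded moments.
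- For a frozen bias, the transition density at time one is bounded below, so the dynamics mixes exponentially in total variation.

Divide time into blocks of integer length $\tau$. Let $Z_k$ be the sum of $Y_p$ over the $i\to j$ paths contained in block $k$, evaluated with $V_{k\tau}$. Let $\delta_k$ be the supremum of $\|V_t-V_{k\tau}\|_{C^2}$ over that block, so that $\mathbb E\delta_k^2\to0$. We compare the numerator of $\hat\nu_{ij}$ with $\sum_k\tau F_{ij}(V_{k\tau})$ in five steps.

1. At most one path straddles each block boundary. By Eq. (S3), omitting it costs at most $C$ in mean, with $C$ independent of $\tau$.
2. By Eq. (4), $Y_p$ is Lipschitz in $V\in C^2$, with a constant polynomial in $T$. Evaluating it with $V_{k\tau}$ costs at most $C_\tau(\mathbb E\delta_k^2)^{1/2}$ per block.
3. The variables $Z_k-\mathbb E[Z_k|\mathcal F_{k\tau}]$, where $\mathcal F_t$ is the history, are martingale differences of bounded variance. Their average tends to zero in $L^2$.
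4. Given $\mathcal F_{k\tau}$, the relative entropy of the path in block $k$ with respect to the dynamics frozen at $V_{k\tau}$ is at most $C\tau\,\mathbb E[\delta_k^2|\mathcal F_{k\tau}]$, by Girsanov's theorem. The second moment of $Z_k$ is bounded under both laws. By Pinsker's and the Cauchy–Schwarz inequalities, the difference of its two conditional means tends to zero in $L^1$.
5. For the frozen dynamics, the expected sum of $Y_p$ over paths starting in a unit interval is a bounded function of the position at the start of that interval. Its equilibrium mean is $F_{ij}$. Mixing and step 1 show that the frozen mean of $Z_k$ is $\tau F_{ij}(V_{k\tau})+O(1)$, uniformly in $\tau$.

After division by $t$, the mean absolute difference between the numerator and $\sum_k\tau F_{ij}(V_{k\tau})$ thus has upper limit at most $C/\tau$. The same steps compare the denominator, which is at least $t$, with $\sum_k\tau\alpha(V_{k\tau})$. Summing Eq. (S5) over blocks and letting $\tau\to\infty$ proves Eq. (12).

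**S5. The examples.** On the ring, $\mathcal G^\perp$ is spanned by the fields equal to $1/\pi$ on one arc and zero elsewhere. These are eigenvectors of $R$ with the stated eigenvalues, and the claims follow from Eq. (5).

The other two models fit in a periodic box when the slab is joined to its mirror image through the cores, with $U+V=\Phi$ throughout. The second is the case $\zeta=0$ without transverse coordinates. In both, $x$ diffuses freely and $q=(x+\ell)/2\ell$.

Along a transition path, $x$ is a Brownian motion conditioned to reach $\ell$ before $-\ell$. Its Green function from $x$ to $x'$ is

$$\frac{(\ell+\min(x,x'))(\ell-\max(x,x'))}{2\ell}\,\frac{q(x')}{q(x)}\le\frac\ell2 .$$

The function $\sup_y(|\mathcal Lr|+|\nabla r|^2)$ is integrable over $x\in\mathbb R$. Kac's moment formula gives $\mathbb EJ^k\le k!\,(C\ell)^k$, and Eq. (S3) gives $\operatorname{Var}w_k\le C_k\ell^{2k}$. In the second example $\mathbb E\,G[r]$ is of order $1/\ell$, so the relative variance is $O(\ell^4)=O(H^2)$.

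In that example, Eq. (S2) states for positive convex $h$ that

$$\mathbb E\,e^{-\int_0^T(h''/h)dt}=\frac{2\ell}{h(-\ell)h(\ell)\int h^{-2}}.$$

The weight $W_1$ has $h=e^{x^2/4}$ and $Q=h''/h=x^2/4+1/2$. For $\ell\ge1$ this gives $\mathbb Ee^{-\int Q}\le2\ell e^{-\ell^2/2}$. The function $\tilde h=e^{x^2/(2\sqrt2)}\cosh x$ satisfies

$$\tilde h''/\tilde h=x^2/2+\sqrt2\,x\tanh x+1+1/\sqrt2\ \ge\ 2Q$$

and $\int\tilde h^{-2}\le2$. Therefore $\mathbb Ee^{-2\int Q}\ge\ell e^{-\ell^2/\sqrt2-2\ell}$. The ratio in Eq. (13) is thus at least $e^{(1-1/\sqrt2)\ell^2-2\ell}/4\ell$, as claimed. The mean occupation density of a transition path is $(\ell^2-x^2)/2\ell$, which gives the first cumulant $\mathbb E\ln W_1=\ell^2/6-\ell^4/30$.

For the third example, let $\mu(dy)$ be the probability measure proportional to $e^{-\Phi}dy$. We integrate with $dx\,\mu(dy)$, so that $e$ becomes the unit field $\hat x$ and Eq. (S4) is multiplied by $2\ell$. Put $K=2\ell/\Gamma$. This is the minimum of $\int r|u|^2$ over divergence-free fields of unit flux. The minimizer is $u_0=K\nabla q_0/r$, where $q_0$ is the unbiased committor.

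The trial field $\hat x$ gives $K\le\sqrt{2\pi}$. Unit flux through each slice with $|x|\le1$ gives $K\ge1/C$. Hence $\Gamma$ is of order $\ell$. Equality $\Gamma_1=\Gamma$ requires $r\hat x$ to be a gradient, which forces $\zeta$ to be constant.

We first show that, uniformly in $\ell$,

$$|u_0|\le e^{C(1+|x|)}\qquad(|x|\le\ell-1).\tag{S6}$$

By symmetry of the argument under $q_0\to1-q_0$, take $x\le0$. We have $|\nabla U|\le C(1+|x|)$. Harnack's inequality and the interior gradient estimate on balls of radius $1/(1+|x|)$ then give $|\nabla q_0|\le C(1+|x|)q_0$.

Let $\bar q$ be the maximum of $q_0$ on the slice at $x$. The gradient bound shows that its minimum there is at least $\bar q\,e^{-C(1+|x|)}$. By the maximum principle, $q_0\le\bar q$ to the left of the slice. Testing the committor equation with $\min(q_0,\bar q)$ gives $\int_{q_0\le\bar q}|\nabla q_0|^2/r=\bar q/K$. Along each line of fixed $y$,

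$$q_0(x,y)^2\le\int_{-\infty}^xr\,dx'\int_{-\ell}^x\frac{(\partial_xq_0)^2}{r}\,dx',$$

and the first factor is at most $e^{-x^2/2+C(1+|x|)}$. Averaging over $y$ yields $K\bar q\le e^{-x^2/2+C(1+|x|)}$. Together with the gradient bound and $1/r\le e^{x^2/2+C(1+|x|)}$, this proves Eq. (S6).

Next let $x_c=2\sqrt{\ln n}$. Choose a cutoff $0\le\chi(x)\le1$, equal to one for $|x|\le x_c$ and zero for $|x|\ge x_c+1$, with $|\chi'|\le2$. The $x$ component of $v_0=u_0-\hat x$ has zero mean on every slice. We can therefore solve $(\Delta_y-\nabla\Phi\cdot\nabla_y)\psi=-v_{0,x}$ on each slice, and the Poincaré inequality for $\mu$ gives $\int|\nabla_y\psi|^2d\mu\le C\int v_{0,x}^2d\mu$.

The field $v=\chi v_0+\chi'\nabla_y\psi$ is divergence-free and has no net flux, so it belongs to $\mathcal J$. The sum $\hat x+v$ equals $u_0$ for $|x|\le x_c$ and $\hat x$ for $|x|\ge x_c+1$. By Eq. (S6),

$$\int r|\hat x+v|^2-K\le e^{-x_c^2/2+C(1+x_c)},\qquad\int|v|^2\le e^{C(1+x_c)}.$$

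Inserting these bounds in Eq. (S4) and using $K\ge1/C$ proves Eq. (14).

Finally, restrict Eq. (7) to $|a_k|\le C_n\ell$, which preserves Eq. (14) by the last remark of S3. An error $\delta$ in the moments changes the maximum by at most $C_n\ell^2\delta$, so $\delta=\varepsilon/(C_n\ell)$ suffices. The moments needed have $k\le2n-1$ and variance at most $C_n\ell^{4n-2}$. Chebyshev's inequality then gives the sample size $C_n\ell^{4n}/\varepsilon^2$ stated in the text.
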